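\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Sharp adaptive density estimation from vertically partitioned data
under a communication constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coordinates of an i.i.d.\ sample are divided among several terminals, which may exchange
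$k$ bits interactively. We find the exact asymptotics of the minimax integrated quadratic risk
for the joint density over Sobolev balls, for any number of terminals and any relation between
$k$ and the sample size. The risk is given by Pinsker's formula with an explicit effective
sample size. It is attained by a protocol that does not know the smoothness.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of a joint density when nobody sees a whole observation. Let
\begin{equation}\label{model}
Z_i=(Z_i^1,\dots,Z_i^K),\qquad 1\le i\le n,
\end{equation}
be independent random vectors with an unknown density $f$ on $[0,1)^d$. Here $K\ge2$, the block
$Z_i^j$ has dimension $d_j\ge 1$, and $d=d_1+\dots+d_K$. Terminal $j$ sees only the $j$-th block of
each vector. The terminals may write $k$ bits on a common blackboard, in any order and in any
number of rounds. The case $n=\infty$ is allowed.

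Without a communication constraint, the exact minimax quadratic risk over Sobolev balls was found
by Pinsker \cite{Pi} for Gaussian white noise and by Efromovich and Pinsker \cite{EfPi} for
densities; see also \cite{Go}. Zhu and Lafferty \cite{ZhLa} extended Pinsker's theorem to a single
observer who must encode the estimate with a limited number of bits. When different terminals
hold different observations (a horizontal partition), optimal rates are obtained in \cite{BHO}
and \cite{ACST}, and the communication cost of adaptation is studied in \cite{SzZa} and
\cite{CaWe}.

The vertical partition \eqref{model} was first studied for parametric families and two terminals;
see \cite{ZhBe}, \cite{AhBu} and the survey \cite{HaAm}. Hadar, Liu, Polyanskiy and Shayevitz
\cite{HLPS} found the exact minimax constant for a binary or Gaussian correlation. Their protocol
improves by a constant factor on simply sending the observations. Covariance matrices are treated,
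up to constant or logarithmic factors, in \cite{RYA} and \cite{TaHa}. The closest work is that of
Liu, who introduced the nonparametric problem for two terminals. For the density at a point he
proved in \cite{Li23} that interaction improves the rate by a logarithmic factor. For the
integrated risk he showed in \cite{Li22} that sending quantized observations is rate optimal; see
also the introduction of \cite{Li23}.

A rate does not tell whether a better protocol can save a fixed proportion of the bits. Such a
protocol might select favourable observations from a huge sample, as in \cite{HLPS}, or locate
them by successive refinement, as in \cite{Li23}. To our knowledge, the minimax constant has not
been found even for two terminals. With more terminals there is a further obstacle. A lower bound
obtained by merging them into two groups charges for at most $d/2$ coordinates of each
observation, since the smaller group can send its coordinates to the larger one.

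We determine the constant for every partition. Put $d_*=\max_j d_j$. Over a Sobolev ball of
smoothness $\beta$, the minimax risk is asymptotically that of a single observer with
\begin{equation}\label{N}
N=\min\Big\{n,\ \frac{2\beta+d}{d-d_*}\cdot\frac{k}{\log_2k}\Big\}
\end{equation}
complete observations. Thus $d-d_*$ coordinates must be paid for in full, and neither selection
nor interaction reduces the price. The bound is attained without knowledge of the smoothness or
the radius of the ball. We also find the constant when each terminal has its own budget. The main
new tool is Theorem~\ref{T:info}, a sharp bound on the variance of a large signed contingency table
that can be explained by a transcript.

Section~\ref{S:main} defines the protocols and states the results. Section~\ref{S:proc} describes
the adaptive procedure, whose risk is bounded in Section~\ref{S:up}. The matching lower bound is
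derived in Section~\ref{S:low}. Theorem~\ref{T:info} and three auxiliary statements are proved in
the Appendix.

\section{Main results}\label{S:main}

Let $U$ be a random variable that is independent of the data and known to all terminals. Private
randomization can be regarded as a part of $U$. A \emph{protocol} writes bits one at a time. The
variable $U$ and the bits already written determine whether it stops and, if not, which terminal
writes next. The new bit is a measurable function of $U$, the earlier bits and the data of that
terminal. The resulting string $\Pi$ is the \emph{transcript}.

An estimator $\hat f$ is a measurable function of $U$, $\Pi$ and the data of one terminal chosen in
advance. We denote by $\cE(n,k)$ the set of estimators whose protocol never writes more than $k$
bits. The risk is
\[
\cR(\hat f,f)=\E_f\|\hat f-f\|^2,\qquad \|f\|^2=\int_{[0,1)^d}|f(z)|^2\,dz .
\]

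We identify $[0,1)^d$ with the torus. For $\lambda\in\mathbb Z^d$ put
$e_\lambda(z)=e^{2\pi\ii\lambda\cdot z}$ and $\theta_\lambda=\int f\,\overline{e_\lambda}$. For
$\beta>0$ and $r>0$, let $W^\beta_r$ be the set of probability densities with
\[
|f|_\beta^2:=\sum_{\lambda}|\lambda|^{2\beta}|\theta_\lambda|^2\le r .
\]
If $v_d$ is the volume of the Euclidean unit ball, the Pinsker constant of this class is
\begin{equation}\label{gamma}
\gamma(\beta,r)=\Big(\frac{r(d+2\beta)}{d}\Big)^{d/(2\beta+d)}
\Big(\frac{\beta v_d}{d+\beta}\Big)^{2\beta/(2\beta+d)} .
\end{equation}
Unless stated otherwise, limits are taken as $\min(n,k)\to\infty$, with $K$ and $d_1,\dots,d_K$
fixed. No relation between $n$ and $k$ is assumed.

\begin{theorem}\label{T:up}
The estimator $\hat f_*\in\cE(n,k)$ of Section~\ref{S:proc} does not depend on $(\beta,r)$. For all
$\beta>0$ and $r>0$, with $N$ given by \eqref{N}, it satisfies
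\[
\limsup\ N^{2\beta/(2\beta+d)}\sup_{f\in W^\beta_r}\cR(\hat f_*,f)\le\gamma(\beta,r).
\]
\end{theorem}

No protocol does better, even if $\beta$ and $r$ are known.

\begin{theorem}\label{T:low}
For all $\beta>0$ and $r>0$,
\[
\liminf\ N^{2\beta/(2\beta+d)}\inf_{\hat f\in\cE(n,k)}\ \sup_{f\in W^\beta_r}\cR(\hat f,f)
\ge\gamma(\beta,r).
\]
\end{theorem}

\begin{remark}\rm
For $n=\infty$ it follows that the least number of bits giving maximal risk $\epsilon^2$ is
equivalent, as $\epsilon\to0$, to
\[
\frac{d-d_*}{\beta}\Big(\frac{\gamma(\beta,r)}{\epsilon^2}\Big)^{1+d/(2\beta)}\log_2\frac1\epsilon .
\]
If $\beta$ and $r$ are known, one round of simultaneous messages suffices
(Section~\ref{S:known}).
\end{remark}

To describe individual budgets, define for $a_1,\dots,a_K\ge0$
\begin{equation}\label{tau}
\tau(a_1,\dots,a_K)=\min_{S\subset\{1,\dots,K\},\ |S|\ge2}\ \frac1{|S|-1}\sum_{j\in S}a_j .
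\end{equation}
This function is continuous, homogeneous and nondecreasing in each argument. Its value $\tau$
satisfies
\begin{equation}\label{tau2}
\sum_j(\tau-a_j)_+\le\tau,\qquad (d-d_*)\,\tau\le\sum_jd_ja_j .
\end{equation}
For the first inequality take $S=\{j:a_j<\tau\}$ in \eqref{tau}; the case $|S|\le1$ is trivial. The
second follows from the first and $\sum_jd_ja_j\ge d\tau-d_*\sum_j(\tau-a_j)_+$.

\begin{theorem}\label{T:ind}
Fix $\kappa_1,\dots,\kappa_K>0$, and replace the total budget by the requirement that terminal $j$
writes at most $\kappa_jk$ bits for each $j$. Then the minimax risk over $W_r^\beta$ equals
$(\gamma(\beta,r)+o(1))N^{-2\beta/(2\beta+d)}$, where now
\begin{equation}\label{Nind}
N=\min\Big\{n,\ (2\beta+d)\,\tau\Big(\frac{\kappa_1}{d_1},\dots,\frac{\kappa_K}{d_K}\Big)
\frac{k}{\log_2k}\Big\}.
\end{equation}
\end{theorem}

In the proofs we use the cut-off frequency and the target risk
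\begin{equation}\label{omega}
\begin{split}
\omega_N&=\Big(\frac{(d+\beta)(d+2\beta)\,rN}{d\beta v_d}\Big)^{1/(2\beta+d)},\\
R_N&=\gamma(\beta,r)N^{-2\beta/(2\beta+d)}=\frac{\beta v_d}{d+\beta}\cdot\frac{\omega_N^d}{N}.
\end{split}
\end{equation}

\section{Adaptive procedure}\label{S:proc}

The price of an observation depends on the precision with which it is sent, and the right
precision depends on the smoothness. We therefore choose it from a small pilot sample.

Put $\bar n=\min(n,k)$ and $A=\lceil\ln\bar n\rceil$. It is enough to define the procedure for
large $\bar n$. Fix a terminal with $d_j=d_*$ and call it the receiver.

Let $Q$ be a power of two. To \emph{send an observation $Z$ at resolution $Q$}, the terminals round
each coordinate to the grid $Q^{-1}\mathbb Z$, shifted modulo $1$ by a fresh public uniform
variable. All terminals except the receiver write their rounded coordinates. This takes
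$(d-d_*)\log_2Q$ bits. The receiver obtains a vector $\tilde Z$ such that $\tilde Z-Z$ is uniform
on $[-1/(2Q),1/(2Q)]^d$ and independent of $Z$; this is the usual dithered quantizer \cite{Sc}.
Hence, for $|\lambda|<Q$, the statistic
\begin{equation}\label{unb}
\frac{\overline{e_\lambda(\tilde Z)}}{s_Q(\lambda)},\qquad
s_Q(\lambda)=\prod_{p=1}^d\frac{\sin(\pi\lambda_p/Q)}{\pi\lambda_p/Q},
\end{equation}
is unbiased for $\theta_\lambda$. If $|\lambda|\le Q/A$ and $A$ is large, its squared modulus is at
most $1+1/A$.

Let $\cA$ be the set of pairs $\alpha=(b,\omega)$ with
\[
b\in\{1/A,2/A,\dots,A\},\qquad \omega\in\{(1+1/A)^p:\ p=0,1,\dots\}\cap[1,\bar n].
\]
Then $|\cA|=O(A^4)$. For $\alpha\in\cA$ let $Q_\alpha$ be the least power of two not less than
$A\omega$, and put
\[
w_\alpha(\lambda)=\big(1-|\lambda/\omega|^b\big)_+,\qquad
n_\alpha=\Big\lfloor\Big(1-\frac1A\Big)\min\Big\{n,\frac{k}{(d-d_*)\log_2Q_\alpha}\Big\}\Big\rfloor .
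\]
Note that $1\le n_\alpha\le\bar n$. Send $n_\alpha$ observations at resolution $Q_\alpha$, let
$\hat\theta_\lambda$ be the average of \eqref{unb} over them, and define
$\hat f_\alpha=\sum_\lambda w_\alpha(\lambda)\hat\theta_\lambda e_\lambda$. By Parseval's identity,
\begin{equation}\label{J}
\begin{split}
\cR(\hat f_\alpha,f)&\le(1+1/A)\,J(\alpha),\\
J(\alpha)&=\sum_\lambda(1-w_\alpha(\lambda))^2|\theta_\lambda|^2
+\frac1{n_\alpha}\sum_\lambda w_\alpha^2(\lambda).
\end{split}
\end{equation}
We select $\alpha$ by unbiased estimation of $J(\alpha)-\|f\|^2$, a standard method for families
of Pinsker weights (see \cite{CGPT}). The protocol has three stages.

\begin{enumerate}
\item Two groups of $n_0=\lfloor\bar n/A^3\rfloor$ observations are sent at resolution $Q_0$, the
least power of two not less than $A\bar n$. Let $\hat\theta'_\lambda$ and $\hat\theta''_\lambda$ be
the averages of \eqref{unb} over these groups.
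\item The receiver writes a minimizer $\hat\alpha\in\cA$ of
\[
\hat J(\alpha)=\sum_\lambda\big(w_\alpha^2(\lambda)-2w_\alpha(\lambda)\big)
\re\big(\hat\theta'_\lambda\overline{\hat\theta''_\lambda}\big)
+\frac1{n_\alpha}\sum_\lambda w_\alpha^2(\lambda).
\]
\item The estimator $\hat f_*=\hat f_{\hat\alpha}$ is computed from $n_{\hat\alpha}$ new
observations.
\end{enumerate}
The first two stages use at most $n/A$ observations and $O(k/A^2)$ bits. Therefore
$\hat f_*\in\cE(n,k)$ for large $\bar n$.

\section{Upper bound}\label{S:up}

Fix $\beta$ and $r$. In this section the constants $c$ and $C$ depend only on $\beta$, $r$ and the
dimensions. Since $x/\ln x$ increases for $x\ge e$, we have for large $\bar n$
\begin{equation}\label{Nn}
c\,\bar n/A\le N\le\bar n .
\end{equation}

\subsection{Known smoothness}\label{S:known}

Let $\alpha_0=(b_0,\omega_0)\in\cA$ consist of the smallest grid values with $b_0\ge\beta$ and
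$\omega_0\ge\omega_N$. These exist for large $\bar n$, and $b_0\to\beta$, $\omega_0/\omega_N\to1$.

\begin{proposition}\label{P:known}
We have $\sup_{f\in W_r^\beta}J(\alpha_0)\le(1+o(1))R_N$.
\end{proposition}

\begin{proof}
Since $N\le k$,
\[
\log_2Q_{\alpha_0}=\frac{\log_2N}{2\beta+d}+O(\ln A)\le(1+o(1))\frac{\log_2k}{2\beta+d}.
\]
Hence $n_{\alpha_0}\ge(1-o(1))N$. The inequality $b_0\ge\beta$ gives
$1-w_{\alpha_0}(\lambda)\le|\lambda/\omega_0|^\beta$. So the first sum in $J(\alpha_0)$ is at most
\[
r\omega_N^{-2\beta}=\frac{d\beta}{(d+\beta)(d+2\beta)}\cdot\frac{v_d\omega_N^d}{N}.
\]
Comparison with an integral gives
\[
\sum_\lambda w_{\alpha_0}^2(\lambda)=(1+o(1))\frac{2\beta^2}{(d+\beta)(d+2\beta)}\,v_d\omega_N^d .
\]
Adding the two contributions and using \eqref{omega} proves the claim.
\end{proof}

\subsection{Unknown smoothness}

We now prove Theorem~\ref{T:up}. For $\alpha\in\cA$ put
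\[
\Delta_\alpha=\hat J(\alpha)-\hat J(\alpha_0)-J(\alpha)+J(\alpha_0),\qquad
S_\alpha=J(\alpha)+J(\alpha_0).
\]
In Appendix~\ref{A:mom} we show that, uniformly in $\alpha\in\cA$ and $f\in W_r^\beta$,
\begin{equation}\label{mom}
\E_f\Delta_\alpha^2\le C A^6\,\omega_N^{d/2}\,S_\alpha/\bar n .
\end{equation}
Since $\hat J(\hat\alpha)\le\hat J(\alpha_0)$,
\[
J(\hat\alpha)-J(\alpha_0)\le|\Delta_{\hat\alpha}|
\le\frac{S_{\hat\alpha}}A+A\sum_{\alpha\in\cA}\frac{\Delta_\alpha^2}{S_\alpha}.
\]
Taking expectations, we obtain
\[
(1-1/A)\,\E_fJ(\hat\alpha)\le(1+1/A)\,J(\alpha_0)+CA^{11}\omega_N^{d/2}/\bar n .
\]
By \eqref{Nn}, $\omega_N$ grows faster than every power of $A$, and the last term is $o(R_N)$. The
third stage uses new observations, so \eqref{J} gives
$\cR(\hat f_*,f)\le(1+1/A)\E_fJ(\hat\alpha)$. Proposition~\ref{P:known} completes the proof.\qed

\subsection{Individual budgets}

Here we prove the upper bound in Theorem~\ref{T:ind}. Let $N$ be given by \eqref{Nind}, and put
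$a_j=\kappa_j/d_j$ and $\tau=\tau(a_1,\dots,a_K)$. By \eqref{tau2} there are numbers
$\nu_j\ge(1-a_j/\tau)_+$ with sum $1$.

Fix $\epsilon\in(0,1)$. Divide $N'=\lfloor(1-\epsilon)N\rfloor$ observations into $K$ batches of
sizes $\nu_jN'+O(1)$. Send batch $j$ at resolution $Q=Q_{\alpha_0}$, with terminal $j$ as its
receiver. Since $d_j(1-\nu_j)\le\kappa_j/\tau$, terminal $j$ writes
\[
d_j\big((1-\nu_j)N'+O(1)\big)\log_2Q\le(1-\epsilon+o(1))\,\kappa_jk
\]
bits. Each terminal then writes the sums of \eqref{unb} over its batch for $|\lambda|\le\omega_0$,
with real and imaginary parts rounded to integers. This takes $O(\omega_N^d\ln N)=o(k)$ bits.

These sums determine the estimator with weights $w_{\alpha_0}$ based on all $N'$ observations, up
to an error of squared norm $O(\omega_N^d/N^2)=o(R_N)$. By the computation in
Proposition~\ref{P:known}, the maximal risk is at most $(1+o(1))R_N/(1-\epsilon)$. It remains to
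let $\epsilon\to0$.\qed

\section{Lower bound}\label{S:low}

We first state the inequality that carries the communication constraint. Let $n$ be finite, and
let $Y_i^j$, $1\le i\le n$, $1\le j\le K$, be independent random elements of standard Borel spaces.
Terminal $j$ holds $Y^j=(Y_i^j)_{i\le n}$. Suppose that $Y_i^j$ determines a \emph{label} $X_i^j$,
uniform on $\{1,\dots,m_j\}$, and a complex \emph{mark} $g_i^j$ with
\[
|g_i^j|\le1,\qquad \E(g_i^j\mid X_i^j)=0 .
\]
Let $\xi_i^j\in\mathbb C^{m_j}$ have the entry $g_i^j$ in position $X_i^j$ and zeros elsewhere. Put
\[
H=\sum_{i=1}^nH_i,\qquad H_i=\xi_i^1\otimes\dots\otimes\xi_i^K .
\]
We write $|\cdot|$ for the Euclidean norm. The $H_i$ are independent and centred, so
$\E|H|^2\le n$.

\begin{theorem}\label{T:info}
There are constants $m_0$ and $C$, depending only on $K$, with the following property. Suppose that
$m=\min_jm_j\ge m_0$. For every deterministic protocol of bounded length in which terminal $j$
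writes $k_j$ bits on average,
\[
\E\big|\E(H\mid\Pi)\big|^2\le
\tau\Big(\frac{k_1}{\log_2m_1},\dots,\frac{k_K}{\log_2m_K}\Big)
+C\,\frac{k_1+\dots+k_K}{(\ln m)^{3/2}} .
\]
\end{theorem}

The bound does not depend on $n$. Informally, to explain one unit of the variance of $H$, all
terminals but one must pay for a complete label. The proof is in Appendix~\ref{A:info}.

We now prove Theorem~\ref{T:low} and the lower bound in Theorem~\ref{T:ind} together. We apply the
van Trees inequality to trigonometric polynomials localized in small cubes. Families of this kind
are used for sharp lower bounds in \cite{GoNu} and \cite{GaPe}. Our cut-off is chosen so that each
perturbation integrates to zero in every single coordinate.

\medskip
\noindent\emph{The parametric family.}
Fix a small $\eta>0$ and a large $L$. Until the last step, constants may depend on both. Put
$a=1-2\eta$. Let $\chi$ be the convolution of $\one_{[\eta,1-\eta]}$ with a smooth probability
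density supported in $[-\eta/2,\eta/2]$. Then $0\le\chi\le1$, the support of $\chi$ lies in
$(0,1)$, $\chi=1$ on $[2\eta,1-2\eta]$, and
\begin{equation}\label{zero}
\int\chi(v)e^{2\pi\ii qv/a}\,dv=0\qquad\text{for every integer }q\ne0 .
\end{equation}
Let $\Lambda$ be the set of $\ell\in\mathbb Z^d$ with $|\ell|<L$, $\ell_1>0$ and no zero
coordinate. Put $M=\lfloor a\omega_N/L\rfloor$. For $\ell\in\Lambda$ and $c\in\{0,\dots,M-1\}^d$
define
\[
g_\ell(v)=\prod_{p=1}^d\chi(v_p)e^{2\pi\ii\ell_pv_p/a},\qquad
\varphi_{c,\ell}(z)=\sqrt2\,M^{d/2}g_\ell(Mz-c).
\]
For $\iota=(c,\ell,+)$ put $u_\iota=\re\varphi_{c,\ell}$, and for $\iota=(c,\ell,-)$ put
$u_\iota=\im\varphi_{c,\ell}$.

Define $\psi_\iota$ in the same way, with $a^{-1/2}\one_{[\eta,1-\eta]}$ in place of $\chi$. The
functions $\psi_\iota$ are orthonormal and have integral zero. Since $\chi=1$ on $[2\eta,1-2\eta]$,
\begin{equation}\label{ceta}
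\langle u_\iota,\psi_\iota\rangle\ge c_\eta:=a^{-d/2}\big(2(1-4\eta)^d-a^d\big).
\end{equation}
Note that $c_\eta\to1$ as $\eta\to0$. We consider
\[
f_x=1+\sum_\iota x_\iota u_\iota,\qquad x_\iota=\sigma_\ell\zeta_\iota,\qquad
\sigma_\ell^2=\frac{(L/|\ell|)^\beta-1}{N}.
\]
The $\zeta_\iota$ are i.i.d.\ with an even, smooth, compactly supported density of variance $1$ and
Fisher information at most $1+\eta$. Such a density is obtained by smoothly truncating the square
root of the Gaussian density and rescaling.

On the support of this prior,
\begin{equation}\label{eps}
\sup_z|f_x(z)-1|\le\varepsilon:=C(M^d/N)^{1/2},\qquad \varepsilon^2=O(R_N).
\end{equation}
Thus $f_x$ is a density for large $N$. In Appendix~\ref{A:prior} we show that, if $L$ is large
enough for the given $\eta$, then
\begin{equation}\label{inball}
\P(f_x\in W_r^\beta)\to1 .
\end{equation}

\medskip
\noindent\emph{Reduction to a Bayes risk.}
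Put $t(x)=(\langle f_x,\psi_\iota\rangle)_\iota$, so that $|t(x)|\le\varepsilon$. Given $\hat f$,
project the vector $(\langle\hat f,\psi_\iota\rangle)_\iota$ onto the real ball of radius
$\varepsilon$, and round each coordinate towards zero to a multiple of $1/N$. Call the result
$\hat t$. The terminal that computes $\hat f$ can write $\hat t$ with $O(M^d\ln N)=o(k)$ further
bits. We append these bits to the transcript.

The squared rounding error is $o(R_N)$, and always $|\hat t-t(x)|^2\le4\varepsilon^2$. Bessel's
inequality, \eqref{eps} and \eqref{inball} give
\begin{equation}\label{bayes}
\sup_{f\in W_r^\beta}\cR(\hat f,f)\ge\E|\hat t-t(x)|^2-o(R_N),
\end{equation}
where the expectation includes the prior.

We may assume that $n$ is finite. Indeed, by \eqref{zero} and $K\ge2$, the law of the data of any
one terminal does not depend on $x$. The protocol involves finitely many bit-valued functions, one
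for each history and writer. Each can be changed on a set of arbitrarily small probability so as
to depend only on $U$ and finitely many observations. We stop the modified protocol if it would
exceed a budget. The loss is bounded, so the Bayes risk changes arbitrarily little.

Finally, we condition on $U$. The bounds below are uniform in $U$ and $n$, so we may treat the
protocol as deterministic.

\medskip
\noindent\emph{The Fisher information.}
Let $P_x(\pi)$ be the probability of the transcript $\pi$ under $f_x$. It is a polynomial in $x$.
On the support of the prior it is either always positive or always zero, and we discard the
transcripts of the second kind. Put $F_\iota(x)=\sum_\pi(\partial_\iota P_x(\pi))^2/P_x(\pi)$. We
claim that, uniformly in $x$, in $\ell\in\Lambda$ and in the protocol,
\begin{equation}\label{fisher}
\frac1{2M^d}\sum_{c,\pm}F_{(c,\ell,\pm)}(x)\le(1+o(1))N .
\end{equation}

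By \eqref{eps} we can write $f_x=(1-\varepsilon)+\varepsilon f^\circ$, where $f^\circ$ is a density.
Generate the sample using independent Bernoulli variables $B_i$ with mean $1-\varepsilon$: the
vector $Z_i$ is uniform if $B_i=1$ and has density $f^\circ$ otherwise. Then
\begin{align*}
\partial_\iota P_x(\pi)&=\sum_i\int\one_{\{\Pi(z)=\pi\}}\,u_\iota(z_i)\prod_{i'\ne i}f_x(z_{i'})\,dz\\
&=\frac1{1-\varepsilon}\,\E\Big(\one_{\{\Pi=\pi\}}\sum_iB_iu_\iota(Z_i)\Big).
\end{align*}
Therefore the left side of \eqref{fisher} equals $(1-\varepsilon)^{-2}\E|\E(H\mid\Pi)|^2$, where
\[
H=\Big(\sum_iB_i\,g_\ell(MZ_i-c)\Big)_c .
\]

By Jensen's inequality, this quantity can only increase if we condition also on all the $B_i$ and
on the vectors $Z_i$ with $B_i=0$. Given these variables, the remaining blocks $Z_i^j$ are
independent and uniform, and $\Pi$ is the transcript of a deterministic protocol for them. We are
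then in the setting of Theorem~\ref{T:info} with $m_j=M^{d_j}$. The label is the integer part of
$MZ_i^j$. The mark is the product of the factors of $g_\ell$ belonging to block $j$, evaluated at
the fractional part of $MZ_i^j$. It is independent of the label and is centred by \eqref{zero}.

If $N=n$, then \eqref{fisher} follows from $\E|H|^2\le n$. If $N<n$, then
$\log_2M\sim(\log_2k)/(2\beta+d)$, and Theorem~\ref{T:info} gives the conditional bound
\[
\frac{\tau(k_1/d_1,\dots,k_K/d_K)+o(k)}{\log_2M}.
\]
For a total budget we have $\sum_jk_j\le k+o(k)$, and we use the second inequality in
\eqref{tau2}. For individual budgets we have $k_j\le\kappa_jk+o(k)$, and we use the monotonicity
of $\tau$. In both cases the bound is at most $(1+o(1))N$. This proves \eqref{fisher}.

\medskip
\noindent\emph{Conclusion.}
By Lemma~\ref{L:vt} and \eqref{ceta},
\[
\E(\hat t_\iota-t_\iota(x))^2\ge\frac{c_\eta^2}{\E F_\iota(x)+(1+\eta)\sigma_\ell^{-2}} .
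\]
Sum first over $(c,\pm)$, using \eqref{fisher} and the convexity of $y\mapsto1/y$, and then over
$\ell$. Since $(N+\sigma_\ell^{-2})^{-1}=N^{-1}(1-|\ell/L|^\beta)$, we get
\[
\E|\hat t-t(x)|^2\ge(1-o(1))\,\frac{c_\eta^2a^d}{1+\eta}\cdot\frac{\omega_N^d}{N}\cdot
\frac2{L^d}\sum_{\ell\in\Lambda}\big(1-|\ell/L|^\beta\big).
\]
As $L\to\infty$, the last factor tends to $\beta v_d/(d+\beta)$. In \eqref{bayes} we let
$\min(n,k)\to\infty$, then $L\to\infty$, and then $\eta\to0$. By \eqref{omega}, the minimax risk is
at least $(1-o(1))R_N$. This proves Theorem~\ref{T:low} and completes the proof of
Theorem~\ref{T:ind}.\qed

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{T:info}}\label{A:info}

We reveal a small random part of the data and split each $\xi_i^j$ into a predictable part and a
diffuse part. We then subtract from $H$ all terms with at least two diffuse factors. The diagonal
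terms of what remains produce $\tau$. The main task is to control the correlations between
different observations.

Put
\[
\delta=(\ln m)^{-1/2},\qquad h=(\ln m)^{-4}.
\]
Choose $m_0$ so large that $\delta\le1/(4K)$ and, for all $j$,
\begin{equation}\label{m0}
\ln\frac{hm_j}{2e}\ge(1-\delta)\ln m_j\ge1 .
\end{equation}
In particular, $1/m_j<h$. In this subsection $C$ depends only on $K$.

Let $\Pi^t$ consist of the first $t$ bits, with $\Pi^t=\Pi$ once the protocol has stopped. The
inputs that produce a given value of $\Pi^t$ form a product set \cite{KuNi}. Consequently:
\begin{itemize}
\item[(R)] given $\Pi^t$, the inputs $Y^1,\dots,Y^K$ are independent, and the conditional law of
$Y^j$ changes only at the steps at which terminal $j$ writes.
\end{itemize}
Let $D_j=I(Y^j;\Pi)$ be the mutual information, in natural units. The chain rule and (R) give
$D_j\le k_j\ln2$.

We shall also use the following inequality, for probability measures $P,P'$ and a bounded complex
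function $G$:
\begin{equation}\label{hell}
|\E_PG-\E_{P'}G|^2\le2\big(\E_P|G|^2+\E_{P'}|G|^2\big)\KL(P\,\|\,P').
\end{equation}
It follows from the Cauchy--Schwarz inequality and
$\int(\sqrt{dP}-\sqrt{dP'})^2\le\KL(P\,\|\,P')$.

In Steps 1--3 we fix a terminal $j$ and omit the superscript $j$.

\medskip
\noindent\emph{Step 1. Revealing a random subset.}
This step is a version of the pinning lemma of \cite{Mo} and \cite{RaTa}. Let $T$ contain each
index $i\le n$ with probability $s$, independently of the other indices and of the data. Let
$\phi(s)$ be the average over $T$ of $I(Y_T;\Pi)$, where $Y_T=(Y_i)_{i\in T}$. This is a polynomial
in $s$. Since the $Y_i$ are independent,
\begin{align*}
\phi'(s)&=\sum_i\E_T\,I(Y_i;\Pi,Y_{T\setminus\{i\}})\ge0,\\
\phi''(s)&=\sum_{i\ne i'}\E_T\,I(Y_i;Y_{i'}\mid\Pi,Y_{T\setminus\{i,i'\}})\ge0 .
\end{align*}
Convexity gives $(1-s)\phi'(s)\le\phi(1)=D_j$. Hence $\int_\delta^{2\delta}\phi''\le2D_j$, and we
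can fix $s\in[\delta,2\delta]$ with $\phi''(s)\le2D_j/\delta$.

Put $\cG=\sigma(\Pi,T,Y_T)$. Let $I_i$ be the Kullback divergence of the law of $Y_i$ given $\cG$
from its unconditional law. Let $I_{ii'}$ be the divergence of the law of $(Y_i,Y_{i'})$ given
$\cG$ from the product of its marginals. We set these random variables to zero when one of their
indices lies in $T$. Then
\begin{equation}\label{pin}
\sum_i\E I_i\le D_j,\qquad \sum_{i\ne i'}\E I_{ii'}\le2D_j/\delta .
\end{equation}

\medskip
\noindent\emph{Step 2. Lists of suspected coincidences.}
For a set of indices $B$, write $X(B)=\{X_l:l\in B\}$. Fix $i$. For a nonrandom set $B\not\ni i$
and an index $i'\notin B\cup\{i\}$, put
\[
a_t(i',B)=\P\big(X_i=X_{i'},\ X_i\notin X(B\cap T)\ \big|\ \Pi^t\big).
\]
This probability averages over $T$ as well, so it is a function of $\Pi^t$ alone.

We build an ordered list of indices, which is empty at first. At stage $t=0,1,\dots$, as long as
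the current list $B$ admits an index $i'\notin B\cup\{i\}$ with $a_t(i',B)\ge h$, we append the
least such index. Let $\cL_i$ be the final list; it is a function of $\Pi$. Nothing is appended at
stage $0$, because $1/m_j<h$. By (R), an index can be appended at stage $t$ only if terminal $j$
wrote bit $t$.

For $i'\in\cL_i$, let $\cL_{ii'}$ be the part of the list preceding $i'$. Define
\begin{gather*}
E_{ii'}=\{i'\in\cL_i,\ X_i=X_{i'},\ X_i\notin X(\cL_{ii'}\cap T)\},\\
\cK_i=X(\cL_i\cap T),\qquad p_i=\P(X_i\in\cK_i).
\end{gather*}
Conditioning on the transcript at the stage when $i'$ is appended gives
$\P(E_{ii'})\ge h\,\P(i'\in\cL_i)$. The event $E_{ii'}$ is determined by the data and
$T\setminus\{i'\}$, so it is independent of $\{i'\in T\}$. The event $E_{ii'}\cap\{i'\in T\}$ says
that $i'$ is the first member of the list that lies in $T$ and has the label $X_i$. As $i'$ varies,
these events partition $\{X_i\in\cK_i\}$. Therefore
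\begin{equation}\label{list}
\sum_{i'}\P(E_{ii'})=\frac{p_i}{s},\qquad \E|\cK_i|\le s\,\E|\cL_i|\le\frac{p_i}{h}.
\end{equation}

Define the $\cG$-measurable set of predictable labels
\[
\cH_i=\cK_i\cup\{y:\ \P(X_i=y\mid\cG)\ge h\},
\]
and put $q_i=\P(X_i\in\cH_i,\ i\notin T)$. Since $i\notin\cL_i$, the pair $(X_i,\cK_i)$ is
independent of $\{i\in T\}$. Thus $(1-s)p_i\le q_i$. The second set in the definition of $\cH_i$
has at most $\P(X_i\in\cH_i\mid\cG)/h$ elements. Together with \eqref{list} this gives
\[
\E\big(|\cH_i|\,\one_{\{i\notin T\}}\big)\le2q_i/h .
\]
On $\{i\notin T\}$, the variational formula for the divergence shows that for every $v>0$
\[
v\,\P(X_i\in\cH_i\mid\cG)\le I_i+e^v|\cH_i|/m_j .
\]
Take $e^v=hm_j/2$ and integrate over $\{i\notin T\}$. We obtain $vq_i\le\E I_i+q_i$. By
\eqref{m0} and \eqref{pin},
\begin{equation}\label{heavy}
\sum_iq_i\le\frac{D_j}{(1-\delta)\ln m_j},\qquad \sum_ip_i\le2D_j .
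\end{equation}

\medskip
\noindent\emph{Step 3. Predictable and diffuse parts.}
For $i\notin T$ put
\[
\xi_i'=\xi_i\one_{\{X_i\notin\cH_i\}},\qquad \mu_i=\E(\xi_i'\mid\cG),\qquad
\Phi_i=\xi_i'-\mu_i,\qquad \Psi_i=\xi_i-\Phi_i,
\]
and let $\rho_i=\E(|\Psi_i|^2\mid\cG)$. For $i\in T$ put $\rho_i=0$. The vectors $\Phi_i$ and
$\mu_i$ vanish on $\cH_i$, while $\xi_i-\xi_i'$ vanishes outside $\cH_i$. Hence
\begin{equation}\label{orth}
\E(\Phi_i\mid\cG)=0,\qquad \E(\langle\Phi_i,\Psi_i\rangle\mid\cG)=0,\qquad
\E(|\Phi_i|^2\mid\cG)\le1-\rho_i,
\end{equation}
and $\rho_i\le\P(X_i\in\cH_i\mid\cG)+|\mu_i|^2$.

If $\mu_i\ne0$, apply \eqref{hell} to the conditional and unconditional laws of $Y_i$, with
$G=\langle\xi_i,\mu_i/|\mu_i|\rangle$ and $\mu_i$ held fixed. The two means are $|\mu_i|$ and $0$.
Both second moments are at most $h$, since every label outside $\cH_i$ has probability less than
$h$ under both laws. So $|\mu_i|^2\le4hI_i$. By \eqref{pin} and \eqref{heavy},
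\begin{equation}\label{rho}
\sum_i\E\rho_i\le\frac{D_j}{\ln m_j}+\frac{CD_j}{(\ln m)^{3/2}} .
\end{equation}

For distinct $i,i'\notin T$ put
\[
\Gamma_{ii'}=\max\big\{|\E(\langle\Phi_i,\Phi_{i'}\rangle\mid\cG)|,\
|\E(\langle\Phi_i,\Psi_{i'}\rangle\mid\cG)|\big\},
\]
and put $\Gamma_{ii'}=0$ if $i\in T$ or $i'\in T$. Each of the two conditional expectations has the
form $\E_PG-\E_{P'}G$. Here $P$ is the law of $(Y_i,Y_{i'})$ given $\cG$, $P'$ is the product of its
marginals, and $G$ is $\langle\xi_i',\xi_{i'}'\rangle$ or
$\langle\xi_i',\xi_{i'}-\xi_{i'}'\rangle$. In both cases $|G|$ is at most the indicator of
$\{X_i=X_{i'},\,X_i\notin\cH_i\}$. The $P'$-probability of this event is at most $h$. Its
$P$-probability is at most $\P(X_i=X_{i'},\,X_i\notin\cK_i\mid\cG)$.

Let a bar denote conditional expectation given $\Pi$, and put
\[
\bar a_{ii'}=\P(X_i=X_{i'},\ X_i\notin\cK_i\mid\Pi).
\]
The triangle inequality gives the first of the following bounds, and \eqref{hell} with the
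Cauchy--Schwarz inequality gives the second:
\begin{equation}\label{cov}
\bar\Gamma_{ii'}\le\bar a_{ii'}+h,\qquad \bar\Gamma_{ii'}^2\le2(\bar a_{ii'}+h)\,\bar I_{ii'} .
\end{equation}
By the construction of the list,
\begin{equation}\label{alt}
\bar a_{ii'}<h\ \text{ if }i'\notin\cL_i,\qquad
\bar a_{ii'}\le\P(E_{ii'}\mid\Pi)\ \text{ if }i'\in\cL_i .
\end{equation}

\medskip
\noindent\emph{Step 4. Two terminals rarely have the same coincidence.}
Carry out Steps 1--3 for every terminal, with independent sets $T^1,\dots,T^K$, and restore the
superscripts. By (R), the pairs $(Y^j,T^j)$ are independent given any $\Pi^t$. We claim that for
$j\ne l$
\begin{equation}\label{double}
\P(E^j_{ii'}\cap E^l_{ii'})\le h\big(\P(E^j_{ii'})+\P(E^l_{ii'})\big).
\end{equation}

Let $t_j$ be the stage at which $i'$ enters $\cL_i^j$, with $t_j=\infty$ if it never does. On the
event in \eqref{double}, both $t_j$ and $t_l$ are finite. They are different, because each bit has
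one writer. Consider the event $\{t_j=t<t_l\}$, which is determined by $\Pi^t$. On it, $E^j_{ii'}$
is determined by $(\Pi^t,Y^j,T^j)$, and $E^l_{ii'}$ implies
\[
X_i^l=X_{i'}^l,\qquad X_i^l\notin X^l(B\cap T^l),
\]
where $B$ is the list of terminal $l$ for the index $i$ at the end of stage $t$. Given $\Pi^t$, the
last event is independent of $E^j_{ii'}$. It has conditional probability less than $h$, because
$i'$ has not been appended to $B$. Summing over $t$ gives
\[
\P(E^j_{ii'}\cap E^l_{ii'},\ t_j<t_l)\le h\,\P(E^j_{ii'}).
\]
Exchanging $j$ and $l$ proves \eqref{double}.

If $\min(\bar a^j_{ii'},\bar a^l_{ii'})<h$, the second bound in \eqref{cov} gives
\[
\bar\Gamma^j_{ii'}\bar\Gamma^l_{ii'}\le2\sqrt h\,(\bar I^j_{ii'}+\bar I^l_{ii'}).
\]
Otherwise the first bound in \eqref{cov} and \eqref{alt} give
\[
\bar\Gamma^j_{ii'}\bar\Gamma^l_{ii'}\le4\,\bar a^j_{ii'}\bar a^l_{ii'}
\le4\,\P(E^j_{ii'}\cap E^l_{ii'}\mid\Pi).
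\]
By conditional independence,
$\E\,\Gamma^j_{ii'}\Gamma^l_{ii'}=\E\,\bar\Gamma^j_{ii'}\bar\Gamma^l_{ii'}$. Now \eqref{pin},
\eqref{list}, \eqref{heavy} and \eqref{double} yield
\begin{equation}\label{off}
\sum_{i\ne i'}\E\,\Gamma^j_{ii'}\Gamma^l_{ii'}\le\frac{4\sqrt h+8h}{\delta}\,(D_j+D_l)
\le\frac{12(D_j+D_l)}{(\ln m)^{3/2}} .
\end{equation}

\medskip
\noindent\emph{Step 5. The variance bound.}
Let $\cG^*$ be generated by $\cG^1,\dots,\cG^K$. Given $\cG^*$, the inputs of the terminals are
independent, and the law of $Y^j$ is its law given $\cG^j$. Let $V$ be the set of indices outside
$T^1\cup\dots\cup T^K$, and put $H_V=\sum_{i\in V}H_i$. The set $V$ is independent of the data, so
$\E(H_V\mid\Pi)=\P(1\in V)\,\E(H\mid\Pi)$, where $\P(1\in V)\ge1-2K\delta$.

For $i\in V$ expand $H_i=\sum_SH_{i,S}$ over $S\subset\{1,\dots,K\}$. Here $H_{i,S}$ is the tensor
product with the factors $\Phi_i^j$ for $j\in S$ and $\Psi_i^j$ for $j\notin S$. Put
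\[
\Xi_i=\sum_{|S|\ge2}H_{i,S},\qquad \Xi=\sum_{i\in V}\Xi_i .
\]
By \eqref{orth}, $\E(\Xi\mid\cG^*)=0$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
(1-2K\delta)^2\,\E|\E(H\mid\Pi)|^2\le\E|H_V-\Xi|^2 .
\end{equation}
We expand the right side as a double sum over $i,i'\in V$.

For $i=i'$, the tensors $H_{i,S}$ are conditionally orthogonal by \eqref{orth}. Thus
\[
\E(|H_i-\Xi_i|^2\mid\cG^*)\le\sum_{|S|\le1}\ \prod_{j\in S}(1-\rho_i^j)\prod_{j\notin S}\rho_i^j .
\]
The right side is the probability of at most one failure in $K$ independent trials with success
probabilities $\rho_i^j$. On that event, any set $S_0$ of at least two trials contains at least
$|S_0|-1$ successes. By Markov's inequality the probability is at most
$\sum_{j\in S_0}\rho_i^j/(|S_0|-1)$. Sum over $i$, use \eqref{rho}, and choose the best $S_0$. With
$D=\sum_jD_j$, the diagonal terms contribute at most
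\[
\tau\Big(\frac{D_1}{\ln m_1},\dots,\frac{D_K}{\ln m_K}\Big)+\frac{CD}{(\ln m)^{3/2}} .
\]

For $i\ne i'$ we have $\E(\one_{\{i,i'\in V\}}\langle H_i,H_{i'}\rangle)=0$, because $V$ is
independent of the data. Up to conjugation and exchange of $i$ and $i'$, every other term is a sum
of at most $4^K$ products $\langle H_{i,S},H_{i',S'}\rangle$ with $|S|\ge2$. Given $\cG^*$, the
expectation of such a product factorizes over the terminals. Every factor has modulus at most $1$,
and the factor of a terminal $j\in S$ has modulus at most $\Gamma_{ii'}^j$. By \eqref{off}, the
terms with $i\ne i'$ contribute at most $CD(\ln m)^{-3/2}$.

Finally, $(1-2K\delta)^{-2}\le1+C\delta$ in \eqref{jensen}, and the above value of $\tau$ is at most
$D/\ln m$. So this factor adds at most $CD(\ln m)^{-3/2}$. The inequalities $D_j\le k_j\ln2$
complete the proof.\qed

\subsection{Proof of the moment bound \eqref{mom}}\label{A:mom}

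Put $c_\lambda=(1-w_\alpha(\lambda))^2-(1-w_{\alpha_0}(\lambda))^2$. Then $c_\lambda=0$ for
$|\lambda|>\bar n$, and
\[
c_\lambda^2\le(1-w_\alpha(\lambda))^2+(1-w_{\alpha_0}(\lambda))^2,\qquad
|c_\lambda|\le2\big(w_\alpha(\lambda)+w_{\alpha_0}(\lambda)\big).
\]
Since $n_\alpha\le\bar n$ for every $\alpha$, it follows that
\begin{equation}\label{c}
\sum_\lambda c_\lambda^2|\theta_\lambda|^2\le S_\alpha,\qquad
\sum_\lambda c_\lambda^2\le8\bar nS_\alpha .
\end{equation}
With $\epsilon'_\lambda=\hat\theta'_\lambda-\theta_\lambda$ and
$\epsilon''_\lambda=\hat\theta''_\lambda-\theta_\lambda$ we have
\[
\Delta_\alpha=\re\sum_\lambda c_\lambda\big(\overline{\theta_\lambda}\,\epsilon'_\lambda
+\overline{\theta_\lambda}\,\epsilon''_\lambda+\epsilon'_\lambda\overline{\epsilon''_\lambda}\big).
\]

Let $\tilde f$ be the density of a pilot observation $\tilde Z$. Its Fourier coefficients are
$s_{Q_0}(\lambda)\theta_\lambda$, so $\tilde f\in W_r^\beta$ and $\|\tilde f\|^2\le1+r$. Put
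\[
G_1=\sum_\lambda\frac{c_\lambda\overline{\theta_\lambda}}{s_{Q_0}(\lambda)}\,\overline{e_\lambda},
\qquad G_2=\sum_\lambda\frac{c_\lambda}{s_{Q_0}^2(\lambda)}\,\overline{e_\lambda}.
\]
Each linear term of $\Delta_\alpha$ is the real part of a centred average of $n_0$ copies of
$G_1(\tilde Z)$. The bilinear term is the real part of a doubly centred two-sample average of
$G_2(\tilde Z'-\tilde Z'')$. The density of $\tilde Z'-\tilde Z''$ is at most $\|\tilde f\|^2$.
Hence
\[
\E_f\Delta_\alpha^2\le\frac C{n_0}\int|G_1|^2\tilde f+\frac{C\|G_2\|^2}{n_0^2}.
\]
By \eqref{c}, we have $\|G_1\|^2\le CS_\alpha$, $\sup|G_1|^2\le C\bar nS_\alpha$ and
$\|G_2\|^2\le C\bar nS_\alpha$.

Split $\tilde f$ at the frequency $\omega_N$. The low-frequency part has supremum norm at most
$C\omega_N^{d/2}$, and the rest has $L_2$ norm at most $C\omega_N^{-\beta}$. Using \eqref{Nn}, we get
\[
\int|G_1|^2\tilde f\le CS_\alpha\big(\omega_N^{d/2}+\bar n^{1/2}\omega_N^{-\beta}\big)
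\le CS_\alpha A^{1/2}\omega_N^{d/2}.
\]
Since $n_0\ge\bar n/(2A^3)$, this proves \eqref{mom}.\qed

\subsection{Proof of \eqref{inball}}\label{A:prior}

Let $\hat g_\ell(y)=\int g_\ell(v)e^{-2\pi\ii y\cdot v}dv$ and
$\varpi_\ell=\int|y|^{2\beta}|\hat g_\ell(y)|^2dy$. The Fourier coefficients of $\varphi_{c,\ell}$
have modulus $\sqrt2M^{-d/2}|\hat g_\ell(\lambda/M)|$. Since $\hat g_\ell$ is a Schwartz function,
\[
|\re\varphi_{c,\ell}|_\beta^2+|\im\varphi_{c,\ell}|_\beta^2=|\varphi_{c,\ell}|_\beta^2
=2M^{2\beta}(\varpi_\ell+o(1)).
\]
The $x_\iota$ are independent and centred. Hence, for fixed $L$,
\[
\E|f_x|_\beta^2=(1+o(1))\,\frac{(a\omega_N)^{2\beta+d}}{N}\cdot
\frac2{L^{2\beta+d}}\sum_{\ell\in\Lambda}\big((L/|\ell|)^\beta-1\big)\varpi_\ell .
\]
We have $\hat g_\ell(y)=\hat g_0(y-\ell/a)$ and $\int|\hat g_0|^2\le1$. By dominated convergence,
$\varpi_\ell\le(1+o(1))|\ell/a|^{2\beta}$ as $|\ell|\to\infty$. So the upper limit of the last
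factor, as $L\to\infty$, is at most
\[
a^{-2\beta}\int_{|y|<1}\big(|y|^\beta-|y|^{2\beta}\big)\,dy
=\frac{a^{-2\beta}\,d\beta v_d}{(d+\beta)(d+2\beta)} .
\]
By \eqref{omega}, this bounds the iterated upper limit of $\E|f_x|_\beta^2$ by $a^dr<r$. Thus
$\limsup\E|f_x|_\beta^2<r$ for every sufficiently large fixed $L$.

It remains to bound the variance. Functions $u_\iota$ from different cubes have disjoint supports.
Therefore $|\sum_\iota y_\iota u_\iota|_q^2\le C_qM^{2q}|y|^2$ for every integer $q\ge0$, and by
H\"older's inequality also for $q=\beta$. So $|f_x|_\beta^2$ is a quadratic form in $O(M^d)$
independent centred variables of size $O(N^{-1/2})$, and its matrix has operator norm
$O(M^{2\beta})$. Its variance is $O(N^{-2}M^{4\beta+d})=O(M^{-d})$. Chebyshev's inequality gives
\eqref{inball}.\qed

\subsection{The van Trees inequality for a transcript}

We use the following special case of the van Trees inequality; see \cite{GiLe}.

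\begin{lemma}\label{L:vt}
Let $x$ have a product density $p$ with smooth compactly supported factors, and let the factor of
$x_\iota$ have finite Fisher information $F_\iota^0$. Given $x$, let $\Pi$ take finitely many values,
with probabilities $P_x(\pi)$ that are smooth and positive on the support of $p$. Then, for every
real affine function $t(x)$ and every real statistic $\hat t(\Pi)$,
\[
\E\big(\hat t(\Pi)-t(x)\big)^2\ge\frac{(\partial_\iota t)^2}{\E F_\iota(x)+F_\iota^0}.
\]
\end{lemma}

\begin{proof}
Put $\Upsilon=\partial_\iota\ln P_x(\Pi)+\partial_\iota\ln p(x)$. Integration by parts in $x_\iota$
gives $\E(\hat t(\Pi)-t(x))\Upsilon=\partial_\iota t$. The first term of $\Upsilon$ is centred given
$x$, so $\E\Upsilon^2=\E F_\iota(x)+F_\iota^0$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\end{document}
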